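# A short proof that the exponent between arithmetic repetition complexity and zipline complexity is 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayer proved that every word $x$ of length $n$ satisfies $\mathrm{ARC}(x)\le 2n^{1/4}\,\mathrm{ZLC}(x)$. He also proved that at every large length some binary word attains this bound up to a factor $\exp(O(\sqrt{\log n\log\log n}))$. We give short proofs of both statements at full strength. The only outside input is an estimate for the number of primes between $X$ and $2X$. Our words can be computed deterministically in polynomial time, which answers a question of Mayer.

## 1. Introduction

Kosoy [5] introduced two measures of the complexity of a word. The *zipline complexity* ZLC is the size of a smallest program that builds the word by interleaving. The *arithmetic repetition complexity* ARC is the size of a smallest description that copies along arithmetic progressions. She proved $\mathrm{ARC}(x)=O(n^{1/3}\mathrm{ZLC}(x))$ for words of length $n$ and asked whether this is tight. Mayer [6, Theorems 1.1 and 1.2] showed that the right exponent is $1/4$. We give new proofs of his two theorems. Logarithms are to base 2.

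**Theorem 1.** *Every word $x$ of length $n\ge1$ over a finite alphabet satisfies $\mathrm{ARC}(x)\le 2n^{1/4}\,\mathrm{ZLC}(x)$.*

**Theorem 2.** *For every sufficiently large $n$, some binary word $x$ of length $n$ satisfies*
$$\mathrm{ARC}(x)\ \ge\ n^{1/4}\,2^{-2.7\sqrt{\log n\log\log n}}\;\mathrm{ZLC}(x).$$

Mayer states Theorem 2 with an unspecified constant, and his proof gives $2.76$ in place of $2.7$. Enlarging the alphabet does not change ARC and cannot increase ZLC. So the optimal exponent is $1/4$ over every alphabet with at least two letters.

### What is new

To our knowledge, the proofs in [6] are the only previous ones.

For the upper bound, [6] passes intervals of indices down the program recursively and pays at every level. Obtaining the constant 2 then takes a telescoping estimate, a count of cost-free pieces and an induction on costs. We partition the word into progressions, pay only for the final parts, and count the parts by their densities.

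The lower bound occupies Section 5 and Appendices B–D of [6]. Three changes remove most of that work.

1. **Unused residue classes carry random bits instead of zeros.** An argument modulo a prime then confines every relevant copy to one branch of the construction. This replaces the random placement of the branches, its generating-function tail bound, and the analysis of spread sets.
2. **The repeated word is the sum of two periodic words.** This replaces the pool of random words, the pointers into it and the collision estimate. The only probability we compute is that of a linear system over $\mathbb F_2$.
3. **All steps are products of small primes.** They are found by pigeonhole, and they make each branch so cheap that one repeated word suffices. This removes the family of gadgets and the bookkeeping needed to place them.

Section 5 records two by-products. The words can be constructed deterministically, and they satisfy $\mathrm{ARC}(x)=\mathrm{ZLC}(x)^{2+o(1)}$.

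### What is borrowed

Occurrences are due to Kosoy [5]. In the upper bound we keep three of Mayer's ideas: least occurrences, a threshold proportional to the arity, and copying with two equations. In the lower bound we keep his "runners", which hang from a tree of primes and take turns being first. We also keep his use of a binary network for shifts and of a union bound over equations.

Disjoint residue classes in which the residue modulo one prime names the next prime go back to Erdős and Szemerédi [4]; see also Croot [3]. Lemma 5 uses the standard kernel construction for automatic sequences [1]. We assume no result from any of these works.

## 2. Definitions

Write $[m]=\{0,\dots,m-1\}$ and $\mathbb N=\{0,1,\dots\}$. Words are indexed from 0.

The word $\mathrm{zip}(u_0,\dots,u_{d-1})$ has the letter $u_j[t]$ at position $dt+j$, for $j\in[d]$. It ends just before the first position whose letter does not exist.

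A *zipline program* is a finite acyclic graph in which each vertex $q$ has an ordered list of $d_q\ge2$ children. Each child is a vertex or a letter, and repetitions are allowed. Exactly one vertex, the *root*, is not a child. The *value* of a letter is that letter, and $\mathrm{val}(q)$ is the zip of the values of the children of $q$. The *size* of the program is its number of edges, $\sum_q d_q$. The least size of a program whose root value has $x$ as a prefix is $\mathrm{ZLC}(x)$.

Let $x$ have length $n$. A *literal* states the letter at one position of $x$, and *covers* that position. An *equation* is a pair $(\beta,\alpha)$ of increasing arithmetic progressions $[\ell]\to\mathbb N$ along which $x$ reads the same word, each reading being stopped at the end of $x$. It *covers* the positions $\alpha(t)$ with $\beta(t)<\alpha(t)<n$. The least number of literals and equations that cover $[n]$ is $\mathrm{ARC}(x)$. In particular $\mathrm{ARC}(x)\le n$.

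## 3. The upper bound

Fix a program for $x$ of size $m=\mathrm{ZLC}(x)$, and an integer $\mu\ge1$.

We define *occurrences*, which are maps $\mathbb N\to\mathbb N$, recursively. The identity is the occurrence of the root. If $\rho$ is an occurrence of a vertex $q$ and $j\in[d_q]$, then $t\mapsto\rho(d_qt+j)$ is an occurrence of child $j$ of $q$. To *split* $\rho$ is to replace it by these $d_q$ occurrences, whose images partition the image of $\rho$.

There are finitely many occurrences. Each has the form $t\mapsto st+i$ with $0\le i<s$, and we call $s$ its *step* and $i$ its *offset*. By induction from the definition of zip, every occurrence $\rho$ of a vertex or letter $c$ satisfies
$$\rho(t)<n\quad\Longrightarrow\quad \mathrm{val}(c)[t]\text{ exists and equals }x[\rho(t)].\tag{1}$$

For a vertex $q$, let $F_q(t)$ be the minimum of $\rho(t)$ over all occurrences $\rho$ of $q$. Call an occurrence $\rho$ of $q$ *late* if
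$$\rho(t)=F_q(t)<n\quad\text{for some }t\ge\mu d_q .$$
Occurrences of letters are not late.

**Lemma 3.** *If the images of $N$ occurrences partition $\mathbb N$ and none of them is late, then $\mathrm{ARC}(x)\le\mu m+2N$.*

*Proof.* For every vertex $q$, put a literal at each position $F_q(t)<n$ with $t<\mu d_q$. These are at most $\mu m$ literals. We cover the rest of each of the $N$ occurrences $\rho$ at a cost of at most 2.

If $\rho$ is an occurrence of a letter, then by (1) it has at most one position below $n$, and one literal suffices.

Let $\rho$ be an occurrence of a vertex $q$, and put $I=\{t:\rho(t)<n\}$. For any occurrence $\eta$ of $q$, the set $\{t\in I:\eta(t)<\rho(t)\}$ is an initial or a final segment of $I$, because $\rho-\eta$ is affine. By (1), one equation covers $\rho$ on that segment. So two equations, for the longest initial and the longest final segment that arise, cover every $\rho(t)<n$ with $\rho(t)>F_q(t)$. The other positions $\rho(t)<n$ already have literals, since $\rho$ is not late. ∎

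**Lemma 4.** *There is such a partition with $N\le\lambda m$, where $\lambda=\max\{1,\,4\sqrt n/(9\mu)\}$.*

*Proof.* Start with the occurrence of the root and split in two phases. The current occurrences always partition $\mathbb N$.

*Phase 1.* Visit the vertices in topological order. On reaching a non-root vertex, we have one current occurrence of it for each incoming edge. At each vertex split just one current occurrence: the one of least step and, subject to that, of least offset.

*Phase 2.* Split late occurrences until none is left. This ends because the program is acyclic.

Fix a non-root vertex $q$ with $e$ incoming edges, and let $\rho^*(t)=s^*t+i^*$ be its occurrence that was split in Phase 1. We show that the other $e-1$ end up as at most $\lambda e$ parts. This suffices, because Phase 1 also leaves just one occurrence per edge to a letter, and these are never split.

Let $\zeta_1,\dots,\zeta_r$ be the late ones among the $e-1$, ordered by step. Of two occurrences of $q$ with equal steps, the one with the larger offset is never late. So the steps of $\rho^*,\zeta_1,\dots,\zeta_r$ increase strictly. They are all multiples of the arity of the root. Hence, writing $\zeta_l(t)=st+i$, we have $s-s^*\ge2l$.

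Consider a late occurrence $t\mapsto\zeta_l(pt+b)$ obtained from $\zeta_l$ by zero or more splits, and let $d$ be the arity of its vertex. Following the same edges from $\rho^*$ gives the occurrence $t\mapsto\rho^*(pt+b)$ of the same vertex. By lateness, some $u=pt+b\ge\mu dp$ therefore satisfies $\zeta_l(u)\le\rho^*(u)$ and $\zeta_l(u)<n$. Thus
$$2lu\le(s-s^*)u\le i^*-i<s,\qquad\text{and so}\qquad 2lu^2\le su<n .$$
It follows that $dp<T_l:=\mu^{-1}\sqrt{n/(2l)}$.

Splitting this occurrence produces parts of density $1/(dp)>1/T_l$ in $\zeta_l$. Every final part of $\zeta_l$ arises in this way, and their densities sum to 1. So $\zeta_l$ ends up as fewer than $T_l$ parts.

Finally, $\sum_{l=1}^r(2l)^{-1/2}\le\frac49(r+1)$: this holds for $r\le2$, and every later term is at most $6^{-1/2}<\frac49$. So the number of parts is at most $\lambda(r+1)+(e-1-r)\le\lambda e$. ∎

**Proof of Theorem 1.** Put $\nu=n^{1/4}$. Suppose first that $n<16$. If the program has one vertex, then $n\le m$. Otherwise $m\ge4$ and $n<8\nu\le2\nu m$. In both cases $\mathrm{ARC}(x)\le n$ suffices.

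If $n\ge16$, take $\mu=\lfloor\nu\rfloor$, so that $\mu\ge2$ and $\frac23\nu\le\mu\le\nu$. Lemmas 3 and 4 give
$$\frac{\mathrm{ARC}(x)}m\le\max\Big\{\mu+2,\ \mu+\frac{8\nu^2}{9\mu}\Big\}\le2\nu .$$
For the second term, the last inequality is equivalent to $(\mu-\frac23\nu)(\mu-\frac43\nu)\le0$. ∎

## 4. The lower bound

We write one word $U$ along $H$ disjoint progressions, the *runners*. Each runner in turn is the first to show a block of $B$ letters of $U$. The program will have size about $B$, while each equation will cover only $n^{o(1)}$ of these $HB$ positions. Both $H$ and $B$ will be $n^{1/4+o(1)}$.

Throughout, $n$ is sufficiently large. Put
$$k=\Big\lceil\tfrac23\sqrt{\log n/\log\log n}\,\Big\rceil ,$$
let $X$ be the largest power of two with $(2X)^{4k+2}\le n$, and put
$$W=X^k,\qquad B=(2X)^{k+1}.$$
Then $k\to\infty$, and $X$ grows faster than every power of $\log n$. Let $\mathcal P$ be the set of primes between $X$ and $2X$. The prime number theorem gives $|\mathcal P|\sim X/\ln X$, so
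$$23\log n<X/\log X\le|\mathcal P|\le X/2.\tag{2}$$

### 4.1 The steps

Fix $p_0\in\mathcal P$. By unique factorisation, the products $p_0p_1\cdots p_{2k}$ with $p_1,\dots,p_{2k}\in\mathcal P$ take at least $|\mathcal P|^{2k}/(2k)!$ distinct values. All lie between $X^{2k+1}$ and $(2X)^{2k+1}$.

Cut $\{1,\dots,(2X)^{2k+1}\}$ into intervals of $W$ integers, and choose an interval $(S-W,S]$ that contains the most values. Write these values as
$$s_h=S-h\qquad(h\in\mathcal H\subseteq[W]),$$
and fix a factorisation $p_0p_1\cdots p_{2k}$ of each. Since $(2k)!\le(2k)^{2k}$ and $4k\log X\le\log n$, their number $H=|\mathcal H|$ satisfies
$$H\ \ge\ \frac{W}{2X}\Big(\frac{|\mathcal P|}{4kX}\Big)^{2k}\ \ge\ \frac{X^{k-1}}{2(\log n)^{2k}}.\tag{3}$$

### 4.2 Runners and markers

A *class* of modulus $M$ is a set $r+M\mathbb N$ with $0\le r<M$. To *split it by $p$* is to partition it into its $p$ subclasses of modulus $Mp$, its *parts*. We partition $\mathbb N$ by repeated splitting.

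**Nodes.** For each sequence $v=(p_0,p_1,\dots,p_j)$ with $0\le j\le k$ and $p_1,\dots,p_j\in\mathcal P$, we define a class $C_v$ of modulus $p_0\cdots p_{j-1}$, called a *node of depth $j$*. Start with $C_{(p_0)}=\mathbb N$. Split each node $C_v$ by the last prime of $v$. If its depth is less than $k$, choose $|\mathcal P|$ of its parts to be the nodes $C_{vq}$, one for each $q\in\mathcal P$. Nodes of equal depth are disjoint.

**Runners.** For $h\in\mathcal H$ with $s_h=p_0\cdots p_{2k}$, put $v(h)=(p_0,\dots,p_k)$. These sequences are distinct, because $p_0\cdots p_k>W$ has at most one multiple in $(S-W,S]$. The modulus of $C_{v(h)}$ is at most $B$, so we can choose
$$c_h\in C_{v(h)}\qquad\text{with}\qquad 2Bh^2\le c_h<2Bh^2+B.\tag{4}$$
Split the part of $C_{v(h)}$ that contains $c_h$ by $p_{k+1}$. Split the resulting part that contains $c_h$ by $p_{k+2}$, and continue up to $p_{2k}$. We arrive at the *runner*
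$$R_h=(c_h+s_h\mathbb Z)\cap\mathbb N .$$
We call $\tau\in\mathbb Z$ the *index* of the position $s_h\tau+c_h\in R_h$. Since $s_h>X^{2k+1}\ge 2W^2$, we have
$$c_h<2BW^2<Bs_h,\tag{5}$$
so every index is greater than $-B$.

**Markers.** The classes that were never split partition $\mathbb N$. Those that are not runners are called *markers*. We shall use two properties.

* **(A)** Every runner lies in a node of depth $k$, and distinct runners lie in distinct such nodes.
* **(B)** At least two parts of every node are markers. Indeed, a node has more than $X$ parts, and at most $X/2$ of them are split further.

### 4.3 The word and its program

Take the following variables with values in $\mathbb F_2$: one variable $z_K$ for each marker $K$, together with $a_0,\dots,a_{B-1}$ and $b_0,\dots,b_B$. For $\tau\in\mathbb Z$ put
$$U(\tau)=a_{\tau\bmod B}+b_{\tau\bmod(B+1)} .$$
Define an infinite binary word $y$ by
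$$y[i]=\begin{cases}z_K&\text{if $i$ lies in the marker }K,\\ U(\tau)&\text{if $i$ lies in a runner and has index }\tau.\end{cases}$$
Let $x$ be the prefix of $y$ of length $n$.

**Lemma 5.** *For all values of the variables, $\mathrm{ZLC}(x)\le5B\log n$.*

*Proof.* For $j\ge0$, let $\mathcal U_j$ consist of the two constant infinite words and the words
$$\big(U(i+2^jt)\big)_{t\in\mathbb N}\qquad(-B<i<2^j).$$
If $2^j\le B$, there are fewer than $2B$ choices of $i$. Otherwise $B$ divides $2^j$, and the word is determined by the bit $a_{i\bmod B}$ and the residue of $i$ modulo $B+1$. So $|\mathcal U_j|\le2B+4$ for all $j$. Every word of $\mathcal U_j$ interleaves two words of $\mathcal U_{j+1}$: the offset $i$ gives the offsets $i$ and $i+2^j$.

Let $J=\lceil\log n\rceil$. For each $j<J$, make one vertex for each word of $\mathcal U_j$, with these two children. At level $J$, use the first letter of each word in place of a vertex. The value of a vertex at level $j$ is then the prefix of length $2^{J-j}$ of its word. So level 0 provides the first $n$ letters of every word of $\mathcal U_0$.

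The word that $y$ reads along a marker is constant. The word it reads along a runner also lies in $\mathcal U_0$, because the first index of a runner lies in $(-B,0]$. So each marker and each runner has a vertex at level 0.

Now add one vertex for each class that was split in §4.2. Its children are the vertices of its parts, in order of least element. By induction from the leaves, the value of this vertex begins with the first $n$ letters of $y$ along its class. Take the vertex of $\mathbb N$ as the root, and delete the vertices not reachable from it.

There are at most $W$ nodes, and $k$ further splits for each of the at most $W$ runners. So the added vertices have at most $2X(k+1)W\le B$ edges. The total size is at most $B+2(2B+4)J\le5B\log n$. ∎

### 4.4 Fresh positions

Call a position of $R_h$ *fresh* if its index is $4Bh+\kappa$ with $\kappa\in[B]$. There are $HB$ fresh positions.

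**Lemma 6.** *Let $f$ be a fresh position with index $\tau$. Then $f<n$. Moreover, if a runner position before $f$ has index $\tau'$, then $\tau'\not\equiv\tau\pmod B$ or $\tau'\not\equiv\tau\pmod{B+1}$.*

*Proof.* Let $f\in R_h$ and $\tau=4Bh+\kappa$. Then $\tau+B<4BW$. By (5), and since $4W\le(2X)^k$,
$$f<s_h(\tau+B)<(2X)^{2k+1}\cdot4BW\le(2X)^{4k+2}\le n .$$
For any other runner $R_{h+j}$, where $j\ne0$, (4) gives
$$(s_{h+j}\tau+c_{h+j})-f\ >\ -j\tau+2B(2hj+j^2)-B\ =\ 2Bj^2-j\kappa-B\ \ge\ 0 .$$
So no runner reaches the index $\tau$ before $f$, and therefore $-B<\tau'<\tau$. Hence $0<\tau-\tau'<4BW<B(B+1)$. The coprime numbers $B$ and $B+1$ cannot both divide $\tau-\tau'$. ∎

### 4.5 No equation covers many fresh positions

Call a pair $(\beta,\alpha)$ of increasing arithmetic progressions $[\ell]\to[n]$ *dangerous* if $\beta(t)<\alpha(t)$ for all $t$ and $\alpha$ contains at least $4X^2$ fresh positions. This does not depend on the values of the variables. There are at most $n^5$ dangerous pairs, since a pair is determined by two starts, two steps and a length.

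Such a pair is an equation of $x$ exactly when all the linear forms
$$L_t=y[\alpha(t)]+y[\beta(t)]\qquad(t\in[\ell])$$
vanish. Each form has at most four variables. Say that a variable *survives* if it has a nonzero coefficient in some $L_t$.

**Lemma 7.** *For every dangerous pair, more than $20\log n$ variables survive.*

*Proof.* Let $C_v$ be the deepest node that contains all of $\alpha$.

*Case 1: $C_v$ has depth $k$.* By (A), the fresh positions of $\alpha$ lie in one runner. Their indices are distinct and lie in an interval of $B$ integers, so no two of these positions share a variable.

Let $\alpha(t)$ be fresh. The earlier position $\beta(t)$ lies in a marker or in a runner. By Lemma 6, in neither case does $y[\beta(t)]$ cancel both variables of $y[\alpha(t)]$. So at least $4X^2>20\log n$ variables survive.

*Case 2: $C_v$ has depth less than $k$.* Let $M$ be the modulus of $C_v$, let $p$ be the last prime of $v$, and write the step of $\alpha$ as $\sigma M$. As $\alpha$ contains a fresh position, (A) shows that it meets a node directly below $C_v$. That node has modulus $Mp$ and does not contain all of $\alpha$. Hence $p\nmid\sigma$.

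Put $D(t)=\alpha(t)-\beta(t)$. Since $0<p\,\sigma D(0)<n^3$, at most $3\log n$ primes divide $p\,\sigma D(0)$. By (2), more than $20\log n$ primes $q\in\mathcal P$ do not. For each such $q$ we find a marker inside $C_{vq}$ whose variable survives. This suffices, because the nodes $C_{vq}$ are disjoint.

The number $\sigma$ is coprime to $pq$, and $pq<4X^2\le\ell$. So $\alpha(0),\dots,\alpha(pq-1)$ meet every subclass of $C_v$ of modulus $Mpq$. By (B), two parts of $C_{vq}$ are markers, and $\alpha$ meets them at distinct times $t_1,t_2\in[pq]$. Both positions lie in $C_{vq}$, so $t_1\equiv t_2\pmod p$. As $q\neq p$, it follows that $t_1\not\equiv t_2\pmod q$.

The affine function $D$ has at most one root modulo $q$, since $q\nmid D(0)$. So $q\nmid D(t)$ for some $t\in\{t_1,t_2\}$. The marker $K$ that contains $\alpha(t)$ has modulus divisible by $q$, so $\beta(t)\notin K$. Thus $z_K$ survives in $L_t$. ∎

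**Proof of Theorem 2.** Fix a dangerous pair, and choose among its forms $L_t$ a basis of their span. Every surviving variable appears in a basis form, and each form has at most four variables. By Lemma 7, the rank is greater than $5\log n$. So, for independent uniform values of the variables, the pair is an equation with probability less than $n^{-5}$. Hence
$$\mathbb E\big[\text{number of dangerous pairs that are equations}\big]<1.\tag{6}$$
Fix values for which no dangerous pair is an equation.

For any equation $(\beta,\alpha)$ of $x$, the $t$ with $\beta(t)<\alpha(t)<n$ form an interval. If it is non-empty, restricting to it gives an equation that covers the same positions, and this restriction is not dangerous. So every equation, and every literal, covers fewer than $4X^2$ fresh positions. All $HB$ fresh positions lie in $[n]$, so
$$\mathrm{ARC}(x)\ge\frac{HB}{4X^2}.\tag{7}$$
Together with Lemma 5 and (3), this gives
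$$\frac{\mathrm{ARC}(x)}{\mathrm{ZLC}(x)}\ \ge\ \frac{H}{20X^2\log n}\ \ge\ \frac{X^{k-3}}{40(\log n)^{2k+1}} .$$

The maximality of $X$ gives $\log X>\frac{\log n}{4k+2}-2$. Also $\frac{k-3}{4k+2}\ge\frac14-\frac7{8k}$. Therefore
$$\begin{aligned}
\log\frac{\mathrm{ARC}(x)}{\mathrm{ZLC}(x)}&\ \ge\ \frac{\log n}4-\frac{7\log n}{8k}-(2k+1)\log\log n-2k-6\\
&\ =\ \frac{\log n}4-\Big(\frac{21}{16}+\frac43+o(1)\Big)\sqrt{\log n\log\log n}.
\end{aligned}$$
Since $\frac{21}{16}+\frac43<2.7$, the theorem follows. ∎

## 5. Two by-products

The first answers Problem (e) of [6, Section 6].

**Corollary 8.** *A word as in Theorem 2 can be computed deterministically in time polynomial in $n$.*

*Proof.* The steps, the partition and the list of dangerous pairs can be computed by direct enumeration in time polynomial in $n$. There are at most $3B+1\le n$ variables. Fix them one at a time, each time choosing a value that keeps the conditional expectation in (6) below 1. This is the method of conditional expectations [2].

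Each conditional expectation is a sum of at most $n^5$ terms. Each term is the probability that an explicit affine system over $\mathbb F_2$ holds, which Gaussian elimination computes exactly. When all variables are fixed, no dangerous pair is an equation. ∎

Problem (c) of [6, Section 6] asks whether $\mathrm{ARC}(x)\le C\,\mathrm{ZLC}(x)^c$ for some constants $C$ and $c$. The words of [6] have $\mathrm{ZLC}(x)=n^{1/2+o(1)}$ and force $c\ge3/2$. Ours force $c\ge2$.

**Corollary 9.** *The words constructed above satisfy $\mathrm{ZLC}(x)=n^{1/4+o(1)}$ and $\mathrm{ARC}(x)=n^{1/2+o(1)}$.*

*Proof.* We have $X=n^{o(1)}$ and $B=n^{1/4+o(1)}$, and (3) gives $H\ge n^{1/4-o(1)}$. So Lemma 5 gives $\mathrm{ZLC}(x)\le n^{1/4+o(1)}$, and (7) gives $\mathrm{ARC}(x)\ge n^{1/2-o(1)}$. Theorem 1 then gives both reverse inequalities. ∎
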